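# Ranked limit Datalog: the decidable types of higher-order limit predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Initial limit Datalog is a class of higher-order constrained Horn clauses that has decidable satisfiability under a restriction on types and two assumptions on the background theory. We determine how far these conditions can be relaxed. To any set of types for the limit predicates we associate a dependency graph. If the graph is acyclic then, over *every* background, satisfiability reduces to that of first-order limit Datalog. If it has a cycle then satisfiability is undecidable over linear integer arithmetic, provided that the other predicates are unrestricted or that all types have order at most two. We also prove that initial limit Datalog of order $k$ over the integers is $k$-NEXPTIME-complete.

## I. Introduction

Satisfiability of constrained Horn clauses is undecidable over most infinite domains. The *limit* restriction of Kaminski et al. [4] recovers decidability at first order. A predicate may have only one numeric argument and must be closed downwards (or upwards) in it.

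Cathcart Burn, Ong, Ramsay and Wagner [1] studied this restriction in higher-order logic, over a preordered set $W$. They showed that it does not suffice on its own. Their main theorem restores decidability under three hypotheses:

- all predicate types are *initial*;
- the first-order theory of $W$ is decidable;
- every upward-closed subset of $W$ is definable.

They ask which sets of types give a decidable problem over the integers, and they leave the complexity open.

**Example I.1 (Aggregation).** Let $S$ be a finite set. A term $p:S\to\mathbb Z\to o$ attaches a number to each element of $S$. An operator that adds these numbers naturally has the type
$$\mathrm{Sum}:(S\to\mathbb Z\to o)\to\mathbb Z\to o,$$
so that $\mathrm{Sum}\,p$ can be passed to other predicates. This type is not initial. Our results show that it can be added to all the initial types without losing decidability. They also show that decidability is lost if we then add $(\mathbb Z\to o)\to S\to\mathbb Z\to o$.

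### Contributions

*(i) The exact condition on the types of limit predicates.* For an arbitrary set of such types, with the other predicates unrestricted, satisfiability over the integers is decidable if and only if a certain graph is acyclic (Thm. IV.4). The criterion is also exact for all sets of types of order at most two. We classify the sets consisting of a single type as well (Cor. VI.1).

*(ii) The weakest hypothesis on the background.* We define *ranked* limit Datalog, which properly contains initial limit Datalog, and reduce it to the first-order fragment with no assumption on $W$ (Thm. III.3). It is therefore decidable exactly when that fragment is. This covers lossy channel systems, which lie outside the theorem of [1].

*(iii) Tight complexity.* Over the integers, satisfiability of initial limit Datalog of order $k$ is $k$-NEXPTIME-complete (Thm. V.1).

One part of the question in [1] remains open. We do not classify every set of types of order three or more that also restricts the predicates *without* a $W$-argument. Prop. IV.5 shows that our criterion is not exact for such sets.

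### The dependency graph

Call a relational type *active* if it has an argument of type $W$, and *inactive* otherwise.

> Let $T$ be a set of predicate types. The **dependency graph** $G(T)$ has the relational types as vertices, and two kinds of edge:
>
> 1. $\rho\leadsto\tau$ if $\rho$ is inactive and $\tau$ is a relational argument type of $\rho$;
> 2. $\rho\leadsto\sigma_i$ if $\rho$ is active, $\sigma_1\to\cdots\to\sigma_m\to\rho$ belongs to $T$, and $\sigma_i$ is relational.

An edge records what we need to know to describe a term. An inactive term is described by a table of the arguments it accepts. An active term is described by its head symbol and the arguments it has captured. Without cycles, this gives finitely many descriptions at each type.

With a cycle, an integer can be stored in a term and read back. The difficulty is that an inactive term answers only yes-or-no questions, and those questions must themselves contain stored integers. We show that reading $n$ needs only integers of magnitude at most $|n|$, so all integers can be constructed by induction.

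*Outline.* Sec. II fixes notation. Sec. III gives the reduction, Sec. IV the matching undecidability result, and Sec. V the complexity. Sec. VI contains examples and Sec. VII discusses related work. The longer proofs are in the appendices.

## II. Technical preliminaries

### A. Higher-order limit Datalog

A *background* consists of a nonempty first-order structure $W$ with a distinguished preorder $\le$, and a nonempty finite set $S$ with equality and constants. We write $\mathbb Z$ for the integers with linear arithmetic.

A *relational type* is $\sigma_1\to\cdots\to\sigma_n\to o$, where $n\ge0$ and each *argument type* $\sigma_i$ is $W$, $S$ or relational. Its *suffixes* are the types $\sigma_{i+1}\to\cdots\to\sigma_n\to o$ for $0\le i\le n$. It is a *predicate type* if at most one $\sigma_i$ is $W$. The types $W,S,o$ have order $0$, and $\mathrm{order}(\sigma\to\rho)=\max(\mathrm{order}(\sigma)+1,\mathrm{order}(\rho))$.

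Following [1], a predicate type is *initial* if its relational argument types are initial and, whenever $\sigma_j=W$ and $i<j$,
$$\mathrm{order}(\sigma_i)<\mathrm{order}(\sigma_j\to\cdots\to\sigma_n\to o).$$

Terms are built by application from variables and predicate symbols. An *atom* is a term of type $o$. A *definite clause* and a *goal clause* have the respective forms
$$X\,\bar x\leftarrow\varphi\wedge A_1\wedge\cdots\wedge A_m,\qquad \bot\leftarrow\varphi\wedge A_1\wedge\cdots\wedge A_m.$$
Here $\bar x$ are distinct variables, the $A_i$ are atoms, and the *constraint* $\varphi$ is a conjunction of background atoms. Disjunctions in bodies, and background terms as arguments, are the usual abbreviations.

A *problem* is a finite set $\Gamma$ of clauses whose symbols have predicate types, and which contains, for each active symbol $X$, the *limit clause*
$$X\,\bar z\,x\,\bar z'\leftarrow x\le y\wedge X\,\bar z\,y\,\bar z'.$$
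Reversing $\le$ gives the upward-closed convention. A *$T$-problem* is one whose symbols all have types in $T$. Satisfiability refers to the standard semantics. We call $T$ *decidable* if some algorithm decides satisfiability on all $T$-problems.

### B. Derivations

*Ground terms* are built from predicate symbols, elements of $W$ and $S$, and a constant $\top$ at each relational type. An *instance* of a clause is obtained by a ground substitution that makes the constraint true and sends each relational variable outside the head to $\top$.

The *derivable* atoms form the least set that contains all ground atoms $\top\,\bar M$, and contains the head of an instance whenever it contains the body atoms. A goal clause is *realised* if it has an instance whose body atoms are derivable.

**Lemma II.1.** *$\Gamma$ is unsatisfiable if and only if one of its goal clauses is realised.*

This follows from the completeness of resolution [3] (App. A). From now on we write $\top$ in place of every relational variable that does not occur in the head of its clause.

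## III. Ranked limit Datalog

**Definition III.1.** A *ranking* of a finite set $T$ of predicate types consists of:

- a finite set $F$ of relational types, containing $o$ and every relational argument type of a member of $T$;
- a rank in $\mathbb N$ for each member of $F$;
- a partition of $F$ into *tabulated* and *named* types, with $o$ tabulated.

Write $\sigma\prec\rho$ if $\sigma=S$, or if $\sigma\in F$ has smaller rank than $\rho$. We require:

**(R1)** If $\rho=\bar\tau\to o$ is tabulated, then each $\tau_i\prec\rho$, and every suffix of $\rho$ is tabulated.

**(R2)** If $\rho$ is named and $\bar\sigma\to\rho\in T$, then each $\sigma_i\prec\rho$.

A problem is *ranked* if the set of types of its symbols has a ranking.

We can always cut $F$ down to $o$ and the subexpressions of members of $T$. Hence a ranking, if there is one, can be found by finite search.

**Lemma III.2.** *If $G(T)$ is acyclic then every $T$-problem is ranked. In particular, every initial problem is ranked.*

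*Proof.* We may assume that $T$ is finite. Let $F$ consist of $o$ and the relational subexpressions of members of $T$. Tabulate the inactive types and name the active ones. Let the rank of a type be the length of the longest path from it. Then (R1) is immediate. For (R2), note that $\bar\sigma$ cannot contain $W$ when $\rho$ is active.

If all members of $T$ are initial, every edge lowers the order, so there is no cycle. ∎

**Theorem III.3 (Reduction).** *Over any background, a ranked problem $\Gamma$ can be effectively transformed into an equisatisfiable first-order problem $\Gamma'$ whose symbols have type $W\to o$ or $o$. Apart from the empty constraint, $\Gamma'$ uses only the $W$-parts of constraints of $\Gamma$.*

Fix a ranking. We define partially ordered sets $D_\sigma$ of *codes* by induction on rank. Products are ordered componentwise.

- $D_W=W$ and $D_S=S$, both ordered by *equality*.
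- If $\rho=\bar\tau\to o$ is tabulated, $D_\rho$ consists of the *tables*, that is, the upward-closed subsets of $\prod_i D_{\tau_i}$, ordered by inclusion. We write $\top$ for the full table. The two elements of $D_o$ are read as false and true.
- If $\rho$ is named, $D_\rho$ consists of the *names* $\top$ and $\langle X,\bar d\rangle$, where $X:\bar\sigma\to\rho$ is a symbol and $d_i\in D_{\sigma_i}$. Two names $\langle X,\bar d\rangle$ and $\langle X,\bar d'\rangle$ are compared as $\bar d$ and $\bar d'$ are. No other distinct names are comparable.

For $\rho\in F$, the set $D_\rho$ is finite and computable, and its members mention no element of $W$.

An *interpretation* $I$ assigns to each symbol $X:\bar\sigma\to o$ an upward-closed set $X^I\subseteq\prod_iD_{\sigma_i}$. Let $\alpha$ assign codes to variables. Terms of type $W$ or $S$ have their evident values. A term $H\,\bar M$ of type $\rho\in F$ has the value $[\![H\,\bar M]\!]\in D_\rho$ given below, where $\bar d$ are the values of $\bar M$.

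**(V1)** If $H$ is $\top$, or a variable whose code is the name $\top$, the value is $\top$. In this case $\bar M$ is not evaluated.

**(V2)** If $H$ is a variable whose code is a table $t$, the value is $\{\bar e:(\bar d,\bar e)\in t\}$.

**(V3)** If $H$ is a symbol $X$, the value is $\langle X,\bar d\rangle$ when $\rho$ is named, and $\{\bar e:(\bar d,\bar e)\in X^I\}$ when $\rho$ is tabulated.

**(V4)** If $H$ is a variable with code $\langle X,\bar c\rangle$, the value is as in (V3), with $(\bar c,\bar d)$ in place of $\bar d$.

Conditions (R1) and (R2) make these cases well defined. In particular, $\rho$ is tabulated in case (V2). Since tables and the sets $X^I$ are upward closed, induction on terms shows that values are monotone in $I$.

We call $I$ a *code model* of $\Gamma$ if every clause holds under every $\alpha$.

**Lemma III.4.** *A ranked problem is satisfiable if and only if it has a code model.*

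The proof is in App. B.

*Proof of Thm. III.3.* For each symbol $X$, and each tuple $\bar d$ of codes for its arguments other than $W$, introduce a symbol $X_{\bar d}$. It has type $W\to o$ if $X$ is active, and type $o$ otherwise. Put into $\Gamma'$ the clauses saying that $X_{\bar d}$ implies $X_{\bar d'}$ whenever $\bar d\le\bar d'$. The models of these clauses are exactly the interpretations.

Now take a clause of $\Gamma$. Let $Y$ be its set of $W$-variables and $\varphi_W$ the $W$-part of its constraint. Take an assignment $\alpha$ of codes to the other variables that satisfies the $S$-part.

A *local interpretation* $J$ is an interpretation in which $W$ is replaced by the finite set $Y$. We regard it as a set of atoms $X_{\bar d}\,y$ and $X_{\bar d}$. Evaluate the body atoms of the clause under $J$ and $\alpha$, letting each $y\in Y$ denote itself. For every $J$ that makes them all true, put into $\Gamma'$ the clause
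$$H_\alpha\leftarrow\varphi_W\wedge\bigwedge J.$$
Here $H_\alpha$ is $\bot$ for a goal clause. Otherwise it is the head, with the codes given by $\alpha$ moved into the subscript.

Given $I$ and $w:Y\to W$, let $J_w$ be the local interpretation consisting of the atoms true in $I$ at $w$. Relational codes mention no element of $W$, so each relational term has the same value under $(I,\alpha,w)$ as under $(J_w,\alpha)$. Thus, if the body atoms are true under $(I,\alpha,w)$, then $J_w$ gives one of the new clauses. Conversely, if $\bigwedge J$ holds at $w$ for one of the new clauses, then $J\subseteq J_w$, and the body atoms are true by monotonicity.

The models of $\Gamma'$ are therefore exactly the code models of $\Gamma$. They satisfy the limit clauses for the symbols $X_{\bar d}$, so we can add those clauses to $\Gamma'$. Lem. III.4 completes the proof. ∎

**Corollary III.5.** *Over any background, satisfiability is decidable for ranked problems if and only if it is decidable for initial problems, if and only if it is decidable for first-order problems.*

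*Proof.* First-order problems are initial, and initial problems are ranked. Apply Thm. III.3. ∎

Under the background assumptions of [1], first-order problems are decidable [1, Sec. III-A]. So the corollary contains the main theorem of [1].

## IV. Undecidability on cycles

Throughout this section $W=\mathbb Z$.

Let $\mathrm{Arg}(T)$ be the set of types other than $W$ that occur as an argument type, at any depth, in a member of $T$. Call $T$ *closed* if it contains every inactive type whose argument types all lie in $\mathrm{Arg}(T)$. Any set containing all inactive types is closed, and so is the set of initial types.

**Theorem IV.1 (Undecidability).** *Suppose that $G(T)$ has a cycle of active types, or that $T$ is closed and $G(T)$ has any cycle. Then $T$ is undecidable over $\mathbb Z$.*

### A. Arithmetic along a cycle

Fix a simple cycle, consisting of active types in the first case. Edges from inactive types lower the order, so the cycle has active vertices. List them as $\alpha_0,\dots,\alpha_{r-1}$, with indices modulo $r$, so that the cycle consists of segments
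$$\alpha_{j+1}\leadsto\tau_{j,k_j}\leadsto\cdots\leadsto\tau_{j,1}\leadsto\tau_{j,0}=\alpha_j .$$
Here $k_j\ge0$, and $\tau_{j,l}$ is inactive for $l\ge1$. The first edge comes from a type $\theta_j=\bar\sigma\to\alpha_{j+1}$ in $T$ that has $\tau_{j,k_j}$ among $\bar\sigma$. We drop the index $j$ when possible.

Unused argument positions are filled with *defaults*: $\top$, or a fixed element of $S$. In clause heads, fresh variables replace the defaults. We use the following notation, with defaults in all positions not mentioned.

- For $f:\alpha_j$, the atom $f\langle w\rangle$ has $w$ in the integer position.
- For $h:\tau_l$ with $l\ge1$, the atom $h\langle q\rangle$ has $q$ in a fixed position of type $\tau_{l-1}$.
- For a symbol $R:\theta_j$, the term $R[h]:\alpha_{j+1}$ has $h$ in a fixed position of type $\tau_k$ within $\bar\sigma$.

Let $g$ range over the monotone functions $x$, $x\pm1$, $2x$, $3x$, $\lfloor x/2\rfloor$ and $\lfloor x/3\rfloor$. Let $c\in\{-1,0,1\}$ and $e\in\{-1,1\}$. For each $j$, take symbols $\mathrm{Cst}^c,\mathrm{Rd},\mathrm{Op}^g:\theta_j$. If $k\ge1$, take also
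$$\mathrm{Wr}_l:\alpha_j\to\tau_l\ \ (1\le l\le k),\qquad \mathrm{Sh}^e:\tau_k\to\tau_k,\qquad \mathrm{Lp}:\tau_k\to\tau_{k-1}\to\alpha_j\to\alpha_j\to o.$$
These last types are inactive, and every vertex of the cycle is in $\mathrm{Arg}(T)$. So they belong to $T$ if $T$ is closed. They are not needed for a cycle of active types.

Write $\underline c$ for $\mathrm{Cst}^c[\top]$; there is such a term at every type $\alpha_j$. Define the abbreviations
$$
\begin{aligned}
\mathrm{wr}_0(f)&=f, & \mathrm{cmp}_0(h,f)&=h\langle u\rangle\wedge f\langle u'\rangle\wedge u+u'\ge0,\\
\mathrm{wr}_l(f)&=\mathrm{Wr}_l\,f, & \mathrm{cmp}_l(h,f)&=h\langle\mathrm{wr}_{l-1}(f)\rangle\qquad(l\ge1),
\end{aligned}
$$
where $u,u'$ are fresh. Put $\mathrm{step}^g_j(f)=\mathrm{Op}^g_j[\mathrm{wr}_{k}(f)]$, which takes $\alpha_j$ to $\alpha_{j+1}$. For $f:\alpha_j$, let $f\oplus e:\alpha_j$ be the result of $r$ consecutive steps. The first $r-1$ use the identity function and the *last* uses $x+e$.

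Besides the limit clauses, we take
$$
\begin{aligned}
\mathrm{Cst}^c[h]\langle w\rangle&\leftarrow w\le c &&(1)\\
\mathrm{Op}^g[h]\langle w\rangle&\leftarrow \mathrm{Rd}[h]\langle u\rangle\wedge w\le g(u) &&(2)\\
\mathrm{Rd}[h]\langle w\rangle&\leftarrow h\langle w\rangle\qquad\text{if }k=0 &&(3)
\end{aligned}
$$
and, if $k\ge1$,
$$
\begin{aligned}
\mathrm{Rd}[h]\langle w\rangle&\leftarrow w\le0\wedge\mathrm{cmp}_k(h,\underline0) &&(4)\\
\mathrm{Rd}[h]\langle w\rangle&\leftarrow \mathrm{Rd}[\mathrm{Sh}^e h]\langle w+e\rangle &&(5)\\
(\mathrm{Wr}_l\,f)\langle q\rangle&\leftarrow\mathrm{cmp}_{l-1}(q,f) &&(6)\\
(\mathrm{Sh}^e h)\langle q\rangle&\leftarrow\mathrm{Lp}\;h\;q\;\underline e\;\underline0 &&(7)\\
\mathrm{Lp}\;h\;q\;f\;f'&\leftarrow\mathrm{cmp}_k(h,f)\wedge\mathrm{cmp}_{k-1}(q,f') &&(8)\\
\mathrm{Lp}\;h\;q\;f\;f'&\leftarrow\mathrm{Lp}\;h\;q\;(f\oplus e)\;(f'\oplus(-e)). &&(9)
\end{aligned}
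$$
Informally, $\mathrm{Wr}$ stores a number and $\mathrm{Sh}^e$ adds $e$ to a stored number. The symbol $\mathrm{Rd}$ reads a number by counting the shifts that bring it to zero.

The *weighted terms* are the ground terms generated by the following equations, which also define their weights:
$$
\begin{gathered}
\omega(\underline c)=c,\qquad \omega(\mathrm{Wr}_l f)=\omega(f),\qquad \omega(\mathrm{Sh}^eh)=\omega(h)+e,\\
\omega(\mathrm{Rd}[h])=\omega(h),\qquad \omega(\mathrm{Op}^g[h])=g(\omega(h)).
\end{gathered}
$$

**Lemma IV.2.** *If $f:\alpha_j$ is weighted and $f\langle w\rangle$ is derivable, then $w\le\omega(f)$.*

Call a weighted term $f:\alpha_j$ *exact* if $f\langle\omega(f)\rangle$ is derivable. The terms $\underline c$ are exact.

**Lemma IV.3.** *If $f:\alpha_j$ is exact, then so is $\mathrm{step}^g_j(f)$.*

Both lemmas are proved in App. C.

*Proof of Thm. IV.1.* A *register of value $a$* is a term $\mathrm{wr}_{k_0}(f)$, where $f:\alpha_0$ is exact and has weight $a$. Put
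$$g*h=\mathrm{wr}_{k_0}\big(\mathrm{step}^{\mathrm{id}}_{r-1}(\cdots\mathrm{step}^{\mathrm{id}}_1(\mathrm{Op}_0^g[h])\cdots)\big).$$
Let $h$ be a register of value $a$. By Lem. IV.3, $g*h$ is a register of value $g(a)$. By both lemmas and the limit clause, $\mathrm{Op}_0^{\mathrm{id}}[h]\langle w\rangle$ is derivable exactly when $w\le a$.

Consider deterministic machines with one integer variable, initially $1$. For $p\in\{2,3\}$, the instruction at a state $s$ is one of the following:

- multiply by $p$ and go to $s'$;
- if the variable is divisible by $p$, divide it by $p$ and go to $s'$, and otherwise go to $s''$;
- halt.

Halting is undecidable for these machines [9]. For each state $s$ take a symbol $P_s:\theta_0$ with its limit clause. According to the instruction at $s$, add the first clause below, the middle two, or the last:
$$
\begin{aligned}
P_s[h]\langle w\rangle&\leftarrow P_{s'}[(px)*h]\langle pw\rangle\\
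P_s[h]\langle w\rangle&\leftarrow w=pu\wedge P_{s'}[\lfloor x/p\rfloor*h]\langle u\rangle\\
P_s[h]\langle w\rangle&\leftarrow w=pu+i\wedge 0<i<p\wedge P_{s''}[h]\langle w\rangle\\
P_s[h]\langle w\rangle&\leftarrow \mathrm{Op}_0^{\mathrm{id}}[h]\langle w\rangle .
\end{aligned}
$$

Let $h$ be a register of value $a$. If the machine halts from $(s,a)$, then $P_s[h]\langle a\rangle$ is derivable, by induction on the length of the run.

Conversely, suppose that $P_s[h]\langle w\rangle$ is derivable. We show by induction on the derivation that $w\le a$, and that if $w=a$ then the machine halts from $(s,a)$.

- *Multiplication.* We have $pw\le pa$. If $w=a$, the machine halts from $(s',pa)$.
- *Division.* We have $u\le\lfloor a/p\rfloor$, so $w\le a$. If $w=a$, then $p\mid a$ and $u=a/p$, so the machine halts from $(s',a/p)$.
- *Failed test.* We have $w\le a$. If $w=a$, then $p\nmid a$ and the machine halts from $(s'',a)$.
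- *Halt.* We have $w\le a$, and $s$ is a halting state.
- *Limit clause.* The premise has an integer $y$ with $w\le y\le a$, so $w=a$ forces $y=a$.

Add the goal clause $\bot\leftarrow P_{s_0}[\mathrm{wr}_{k_0}(\underline1)]\langle1\rangle$, where $s_0$ is the initial state. By Lem. II.1, the resulting $T$-problem is unsatisfiable exactly when the machine halts. ∎

### B. The classification

**Theorem IV.4 (Dichotomy).** *Let $T$ be a set of predicate types that is closed, or whose members all have order at most two. The following are equivalent.*

1. *$G(T)$ is acyclic.*
2. *$T$ is decidable over every background whose first-order problems are decidable.*
3. *$T$ is decidable over $\mathbb Z$.*

*Proof.* Lem. III.2 and Thm. III.3 give (1)⇒(2). First-order problems over $\mathbb Z$ are decidable [1], [4], so (2)⇒(3).

For closed $T$, Thm. IV.1 gives (3)⇒(1). Suppose instead that all members of $T$ have order at most two. Every vertex on a cycle lies in $\mathrm{Arg}(T)$, so it has order at most one. An inactive type of that order can point only to $o$, which has no outgoing edge. Hence every cycle consists of active types, and Thm. IV.1 applies again. ∎

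The hypothesis on $T$ cannot be dropped, even if acyclicity is weakened to the existence of a ranking.

**Proposition IV.5.** *Let $A=\mathbb Z\to o$ and $B=A\to o$. The set $\{B\to A,\ A\to B\}$ has no ranking, but it is decidable over $\mathbb Z$.*

The proof is in App. C.

## V. Complexity of initial limit Datalog

Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A quantity is *$k$-exponential* if it is at most $\exp_k(n^{O(1)})$, where $n$ is the input size.

**Theorem V.1.** *Let $k\ge1$ and $|S|\ge2$. Satisfiability of initial problems over $\mathbb Z$ whose symbols have order at most $k$ is $k$-NEXPTIME-complete.*

*Proof.* Hardness is proved in App. D. For membership, use the ranking of Lem. III.2. Codes of order $j$ are built from tuples of codes of lower order, so by induction there are $(j+1)$-exponentially many. Hence there are $k$-exponentially many symbols $X_{\bar d}$.

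We search for a code model. Guess a truth value for each $X_{\bar d}:o$. For each $X_{\bar d}:\mathbb Z\to o$, guess whether it denotes $\emptyset$, $\mathbb Z$, or $\{w:w\le a_{X,\bar d}\}$ for an unknown integer $a_{X,\bar d}$. Guess the order and equalities among these unknowns. Check that $X_{\bar d}$ implies $X_{\bar d'}$ whenever $\bar d\le\bar d'$.

The unknowns cut $\mathbb Z$ into intervals, on each of which every symbol has a known truth value. Consider a clause, an assignment of codes to its non-integer variables, and an assignment of intervals to its integer variables. There are $k$-exponentially many such choices, and each determines the truth of all atoms in the clause.

If the body atoms are true and the head is false, we must require that the constraint has no solution in the chosen intervals. This requirement is the negation of an existential Presburger formula of polynomial size in the unknowns. An existential Presburger formula can be converted in exponential time into an equivalent quantifier-free formula with congruences [10].

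The conjunction of all requirements with the guessed order is therefore a quantifier-free formula of $k$-exponential size. A code model exists exactly when this formula is satisfiable for some guess. Satisfiability of such formulas is in NP, and Lem. III.4 completes the proof. ∎

## VI. Examples

### A. Extending the initial types

Add the type of $\mathrm{Sum}$ from Ex. I.1 to the initial types. The only new edge is
$$(\mathbb Z\to o)\leadsto(S\to\mathbb Z\to o).$$
From its target only $o$ is reachable, so the extension is decidable. Adding $(\mathbb Z\to o)\to S\to\mathbb Z\to o$ instead gives the reverse edge, and that extension is decidable for the same reason. Adding both types gives a cycle of active types.

Thus the initial types are not maximal, and there is no greatest decidable set of types.

### B. A single type

**Corollary VI.1.** *For a predicate type $\theta$, the set $\{\theta\}$ is undecidable over $\mathbb Z$ if and only if $\theta=\bar\sigma\to\rho$ for some active $\rho$ that occurs among $\bar\sigma$.*

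*Proof.* Such a decomposition gives a loop $\rho\leadsto\rho$, and Thm. IV.1 applies.

Suppose there is none. If an argument type $\rho$ of $\theta$ is also a suffix, then by size it occurs before that suffix begins, so it is inactive. Tabulate the inactive suffixes of $\theta$. Name the other relational argument types; these are not suffixes, so (R2) is vacuous. Ranking types by size gives (R1). ∎

In particular, the single type $(\mathbb Z\to o)\to\mathbb Z\to o$ is already undecidable.

### C. Words under the subword order

Let $W=(\Delta^*)^d$ for a finite alphabet $\Delta$. Let $\le$ be the converse of the componentwise subword order, so that limit predicates are closed under inserting letters. Suppose that the $W$-part of each constraint is one relation given by a multi-tape automaton. This includes the limit clauses and the transitions of lossy channel systems.

**Corollary VI.2.** *Satisfiability of ranked problems of this form is decidable.*

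*Proof.* Apply Thm. III.3, and compute the least model of the definite clauses of $\Gamma'$ by iteration. Represent each unary predicate by finitely many tuples that generate it under insertion of letters.

Such a set is a finite union of products of regular languages. So the solutions of a clause body are effectively given by a multi-tape automaton, whose emptiness is decidable. Deleting a loop from an accepting run produces componentwise subwords. Hence the loop-free accepting runs yield generators for the head.

Inclusion between the represented sets is decidable, and by Higman's lemma the iteration stabilises. Finally, test the goal clauses. ∎

For $|\Delta|\ge2$, even the existential theory of this background is undecidable [15], so the theorem of [1] does not apply.

## VII. Related work and further directions

*Limit Datalog.* The closest work is [1]. Its entwined structures already alternate between finite function spaces and sets of partial applications, and it relates them to standard models by a logical relation. Our codes follow that plan. They replace the denotations of partial applications by names, which removes the dependence on the background and on type order.

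The first-order language is due to Kaminski et al. [4], [5], who proved coNEXPTIME-completeness of entailment for positive programs with linear arithmetic. The idea of letting one limit value count through candidate tilings, used in App. D, is theirs.

*Defunctionalisation.* Naming a function by its head and captured arguments goes back to Reynolds [7]. Pham, Ramsay and Ong [6] use it to reduce arbitrary higher-order Horn clauses to first order. Their reduction adds closures to the background, whereas Thm. III.3 keeps the background and the limit restriction. Saturation over well-quasi-orders, as in Cor. VI.2, is standard [14].

*Lower bounds.* The undecidability proof in [1] represents an integer by two opposite bounds, an idea that we reuse in $\mathrm{Lp}$. The clauses for $P_s$ adapt the method of Schmitz and Zetzsche [8], which detects losses in a weak computation by running it backwards. The large counters in App. D follow Jones [12] and Charalambidis, Nomikos and Rondogiannis [11].

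*Future directions.* It remains to classify the sets that are neither closed nor of order at most two. For these, a ranking is sufficient for decidability, a cycle of active types is sufficient for undecidability, and Prop. IV.5 lies between the two. The frontier over other fixed backgrounds, such as $\mathbb N^d$, is also open.

*Conclusion.* When only the limit predicates are restricted, decidability over the integers is equivalent to acyclicity of the dependency graph. In the acyclic case, higher order demands nothing of the background beyond what first order already demands.

## Appendix A. Supplementary materials for Sec. II

*Proof of Lem. II.1.* Interpret $\top$ as the always-true relation. Every derivable atom is then true in every model of the definite clauses. So a realised goal clause makes $\Gamma$ unsatisfiable.

For the converse we use the following theorem of [3], also stated in [1, Sec. II-C]. If $\Gamma$ is unsatisfiable, then finitely many resolution steps lead from a goal clause of $\Gamma$ to a goal clause whose constraint is satisfiable and whose atoms are all headed by variables. A step replaces an atom $X\,\bar M$ by the body of a renamed definite clause with head $X\,\bar x$, substituting $\bar M$ for $\bar x$.

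The last goal clause is realised, because its variable heads become $\top$. Suppose that a resolvent is realised by a substitution $\vartheta$. Extend $\vartheta$ to any variables that disappeared in the step, using $\top$ for relational ones. Sending $\bar x$ to $\bar M\vartheta$, and following $\vartheta$ elsewhere, gives an instance of the definite clause with a derivable body. So $X\,\bar M\vartheta$ is derivable, and the preceding goal clause is realised. Induction along the sequence of steps finishes the proof. ∎

## Appendix B. Supplementary materials for Sec. III

*Proof of Lem. III.4.*

*From a code model to satisfiability.* Let $I$ be a code model. Let $\vartheta$ be a ground substitution for the variables of a clause, and put $\alpha(x)=[\![\vartheta(x)]\!]$. Then
$$[\![M\vartheta]\!]=[\![M]\!]_\alpha,$$
by induction on $M$. The only case that needs an argument is $M=x\,\bar M$ with $x$ relational.

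- If $\vartheta(x)$ is headed by $\top$, both sides are $\top$.
- If $\vartheta(x)=X\,\bar N$ and its type is named, the equation is (V4).
- If $\vartheta(x)=X\,\bar N$ and its type is tabulated, then the type of $M$ is tabulated by (R1). Both sides equal $\{\bar e:([\![\bar N]\!],[\![\bar M]\!]_\alpha,\bar e)\in X^I\}$.

By induction on derivations, every derivable atom now evaluates to true. So no goal clause is realised, and $\Gamma$ is satisfiable by Lem. II.1.

*From satisfiability to a code model.* Define a relation $d\lhd N$ between codes and ground terms of the same type, by induction on rank.

- At $W$ and $S$, it is equality.
- For the name $\top$, we have $\top\lhd N$ if $N$ is headed by $\top$.
- We have $\langle X,\bar d\rangle\lhd N$ if $N=X\,\bar N$ with $\bar d\lhd\bar N$.
- For a table $t$, we have $t\lhd N$ if $N\,\bar L$ is derivable whenever $\bar e\in t$ and $\bar e\lhd\bar L$.

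By induction on rank, $d\le d'\lhd N$ implies $d\lhd N$. Hence the sets
$$X^I=\{\bar d:\ X\,\bar N\text{ is derivable whenever }\bar d\lhd\bar N\}$$
are upward closed, and form an interpretation.

We claim that if $\alpha(x)\lhd\vartheta(x)$ for all $x$, then $[\![M]\!]_\alpha\lhd M\vartheta$. We use induction on $M=H\,\bar M$. In cases (V2)–(V4), the induction hypothesis gives $\bar d\lhd\bar M\vartheta$.

- In (V1), $M\vartheta$ is headed by $\top$. It is therefore related to the name $\top$ and to every table.
- In (V2), let $(\bar d,\bar e)\in t$ and $\bar e\lhd\bar L$. Since $t\lhd\vartheta(H)$, the atom $(M\vartheta)\,\bar L$ is derivable.
- In (V3), the claim is the definition of $\lhd$ if the type is named. It follows from the definition of $X^I$ if the type is tabulated.
- In (V4), $\vartheta(H)=X\,\bar N$ with $\bar c\lhd\bar N$, and we argue as in (V3).

Suppose the body of a definite clause with head $X\,\bar x$ is true under $\alpha$. Take any $\bar N$ with $\alpha(\bar x)\lhd\bar N$. Let $\vartheta$ send $\bar x$ to $\bar N$ and agree with $\alpha$ on the remaining variables, which have type $W$ or $S$. By the claim, the body atoms of this instance are derivable, and hence so is $X\,\bar N$. Thus $\alpha(\bar x)\in X^I$.

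In the same way, a goal clause with a true body would be realised. If $\Gamma$ is satisfiable this is impossible, so $I$ is a code model. ∎

## Appendix C. Supplementary materials for Sec. IV

*Proof of Lem. IV.2.* We prove three statements about weighted terms, by simultaneous induction on derivations.

(a) If $f\langle w\rangle$ is derivable, where $f:\alpha_j$, then $w\le\omega(f)$.

(b) If $h\langle q\rangle$ is derivable, where $h:\tau_l$ and $l\ge1$, then $\omega(h)+\omega(q)\ge0$.

(c) If $\mathrm{Lp}\;h\;q\;f\;f'$ is derivable, then the four weights have nonnegative sum.

In any clause instance with a head of one of these forms, the body atoms are again of these forms. By (a) for $l=0$ and (b) for $l\ge1$, a premise $\mathrm{cmp}_l(h,f)$ gives $\omega(h)+\omega(f)\ge0$. This settles clauses (4), (6) and (8).

Clauses (1) and (3) and the limit clauses are immediate. Clause (2) follows from the monotonicity of $g$. The premise of (5) gives $w+e\le\omega(h)+e$. The premise of (7) gives $\omega(h)+\omega(q)+e\ge0$, as required. Clause (9) preserves the sum of the weights. ∎

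*Proof of Lem. IV.3.* First, let $f,f':\alpha_j$ be exact, with $\omega(f)+\omega(f')=0$. We have
$$\mathrm{cmp}_l(\mathrm{wr}_l(f),f')\quad\text{for }0\le l\le k,\tag{$*$}$$
in the sense that its atoms are derivable and its constraint is satisfied. For $l=0$, take $u=\omega(f)$ and $u'=\omega(f')$. For $l\ge1$, clause (6) reduces $(*)$ to $\mathrm{cmp}_{l-1}(\mathrm{wr}_{l-1}(f'),f)$, so induction on $l$ applies.

We prove the lemma by induction on $n=|\omega(f)|$, for all $j$ and $g$ at once. The identity steps in $f'\oplus e$ come first, so the induction hypothesis gives
$$f'\oplus e\text{ is exact whenever }f'\text{ is exact and }|\omega(f')|<n.\tag{$**$}$$

Write $\omega(f)=\varepsilon n$ with $\varepsilon=\pm1$. By (2), it suffices to derive $\mathrm{Rd}[\mathrm{wr}_k(f)]\langle\varepsilon n\rangle$. If $k=0$, use (3).

Otherwise put $h_0=\mathrm{wr}_k(f)$ and $h_{i+1}=\mathrm{Sh}^{-\varepsilon}h_i$, so that $\omega(h_i)=\varepsilon(n-i)$. We show, by induction on $i\le n$, that
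$$\mathrm{cmp}_k(h_i,f')\text{ is derivable for every exact }f':\alpha_j\text{ of weight }-\omega(h_i).$$
For $i=0$ this is $(*)$.

Let $i<n$ and $m=n-i$. Let $f'$ be exact of weight $-\varepsilon(m-1)$, and put $q=\mathrm{wr}_{k-1}(f')$. Form $f_1$ by applying $\oplus(-\varepsilon)$ to $\underline{-\varepsilon}$ a total of $m-1$ times. Form $f_2$ by applying $\oplus\,\varepsilon$ to $\underline0$ the same number of times.

Every term to which $\oplus$ is applied here has weight of magnitude at most $m-1<n$. By $(**)$, the terms $f_1$ and $f_2$ are exact. Their weights are $-\varepsilon m$ and $\varepsilon(m-1)$.

The induction hypothesis on $i$ gives $\mathrm{cmp}_k(h_i,f_1)$, and $(*)$ gives $\mathrm{cmp}_{k-1}(q,f_2)$. Clause (8) yields $\mathrm{Lp}\;h_i\;q\;f_1\;f_2$. Then $m-1$ uses of (9) yield $\mathrm{Lp}\;h_i\;q\;\underline{-\varepsilon}\;\underline0$. Clause (7) yields $h_{i+1}\langle q\rangle$, which is $\mathrm{cmp}_k(h_{i+1},f')$. This completes the induction on $i$.

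In particular, $\mathrm{cmp}_k(h_n,\underline0)$ is derivable. Clause (4) gives $\mathrm{Rd}[h_n]\langle0\rangle$, and $n$ uses of (5) give $\mathrm{Rd}[h_0]\langle\varepsilon n\rangle$. ∎

*Proof of Prop. IV.5.* In a ranking, $A$ would be named, so $B\prec A$. Whether $B$ is named or tabulated, we would also have $A\prec B$. So there is no ranking.

Let $\Gamma$ have symbols $X_i:B\to A$ and $Y_j:A\to B$. We use the monotone semantics of [2], in which $\mathbb Z$ and $S$ are ordered by equality and relational types contain only monotone functions. In that semantics the definite clauses have a least model $\mu$, and $\Gamma$ is satisfiable exactly when $\mu$ satisfies its goal clauses [2].

*The $X_i$ take finitely many values in $\mu$.* Simplify every term $\top\,\bar M$ to $\top$. In a clause with head $X_i\,h\,w$, the variable $h$ then occurs only in subterms $X_{i'}\,h$, or at the head of a body atom $h\,M$. Such an $M$ contains no variable other than $h$. Let $Q$ be the finite set of these atoms $h\,M$.

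For $b\subseteq Q$, read the clauses for the $X_i$ as follows. An atom in $Q$ is true if it is in $b$. Each subterm $X_i\,h$ denotes an unknown set $U_i\subseteq\mathbb Z$. All other occurrences of symbols are interpreted by $\mu$. This is a monotone system; let $(U_i^b)_i$ be its least solution.

Fix $h_0$, and let $b$ consist of the atoms of $Q$ that are true in $\mu$ at $h_0$. The tuple $(X_i^\mu(h_0))_i$ solves the system, so $U_i^b\subseteq X_i^\mu(h_0)$.

Form $\mu'$ by intersecting $X_i^\mu(h)$ with $U_i^b$ for every $i$ and every $h\le h_0$. This interpretation is monotone and lies below $\mu$. A body true in $\mu'$ is true in $\mu$, so its head is true in $\mu$. If that head is $X_i\,h\,w$ with $h\le h_0$, then the body is also true in the solution $(U_i^b)_i$, so $w\in U_i^b$. Hence $\mu'$ is a model of the definite clauses, and $\mu'=\mu$.

Therefore $X_i^\mu(h_0)=U_i^b$. There are finitely many $b$, which proves the assertion.

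*Decidability.* A *certificate* consists of:

- a finite set $V$ of downward-closed subsets of $\mathbb Z$, including $\mathbb Z$ itself;
- relations $Y_j\subseteq V\times V$;
- maps $X_i:H\to V$, where $H=\{\top\}\cup\{\langle Y_j,v\rangle:v\in V\}$.

These data evaluate terms of type $A$ in $V$ and terms of type $B$ in $H$. Here $\top:A$ denotes $\mathbb Z$, the element $\top\in H$ accepts every argument, and $\langle Y_j,v\rangle$ accepts $v'$ when $(v,v')\in Y_j$. We require all clauses to hold with relational variables ranging over $V$ and $H$. This condition is a Presburger sentence, so certificates can be enumerated.

Given a certificate, every derivable atom evaluates to true, so $\Gamma$ is satisfiable. If $\Gamma$ is satisfiable, the finitely many values of the $X_i$ in $\mu$, together with $\mathbb Z$, give a certificate. Searching in parallel for a certificate and for a realised goal clause decides the problem. ∎

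## Appendix D. Supplementary materials for Sec. V

*Proof of hardness in Thm. V.1.* We reduce from the following problem. The input is $n$ in unary, tiles $0,\dots,m-1$ with $m\ge2$, horizontal and vertical compatibility relations, and a tile $t_0$. The question is whether the $N\times N$ grid, for $N=\exp_k(n)$, has a compatible tiling with $t_0$ in its last cell. This is $k$-NEXPTIME-hard by the standard encoding of computations as tilings [13].

*Counters.* A *counter of length $L$* consists of:

- a set of tuples of ground terms, called numerals, each with a value in $\{0,\dots,L-1\}$;
- a numeral $\mathrm{zero}$ of value $0$;
- predicates $\mathrm{Last}$ and $\mathrm{More}$, derivable of a numeral exactly when its value is, respectively is not, $L-1$;
- a successor $i^+$ for each numeral satisfying $\mathrm{More}$.

Fix distinct elements $\mathbf 0,\mathbf 1\in S$. The $n$-tuples of these bits form a counter of length $2^n$. In a clause body, $i^+$ then stands for fresh variables related to $i$ by binary successor, which is defined by $n$ clauses.

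Given a counter of length $L$, with argument types $\bar\kappa$, we build one of length $2^L$. Its numerals are terms $h:\bar\kappa\to S\to o$. Such a term represents the binary number $b_0\cdots b_{L-1}$ if, for each numeral $i$ of value $v$, the atom $h\,i\,b$ is derivable exactly for $b=b_v$. Define
$$
\begin{aligned}
\mathrm{Zero}\;i\;b&\leftarrow b=\mathbf0\\
\mathrm{Carry}\;h\;i&\leftarrow\mathrm{Last}\,i\vee(\mathrm{More}\,i\wedge h\,i^+\,\mathbf1\wedge\mathrm{Carry}\;h\;i^+)\\
\mathrm{Keep}\;h\;i&\leftarrow\mathrm{More}\,i\wedge(h\,i^+\,\mathbf0\vee\mathrm{Keep}\;h\;i^+)\\
\mathrm{Succ}\;h\;i\;b&\leftarrow(\mathrm{Keep}\;h\;i\wedge h\,i\,b)\vee(\mathrm{Carry}\;h\;i\wedge h\,i\,b'\wedge\{b,b'\}=\{\mathbf0,\mathbf1\})\\
\mathrm{Last}'\,h&\leftarrow h\;\mathrm{zero}\;\mathbf1\wedge\mathrm{Carry}\;h\;\mathrm{zero}\\
\mathrm{More}'\,h&\leftarrow h\;\mathrm{zero}\;\mathbf0\vee\mathrm{Keep}\;h\;\mathrm{zero}.
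\end{aligned}
$$
By downward induction on the value of $i$, $\mathrm{Carry}\;h\;i$ holds exactly when all later bits are $\mathbf1$, and $\mathrm{Keep}\;h\;i$ holds exactly when some later bit is $\mathbf0$. So $\mathrm{Zero}$, $\mathrm{Last}'$, $\mathrm{More}'$ and $h^+=\mathrm{Succ}\,h$ form a counter.

Repeating this construction $k-1$ times gives a counter of length $N$ whose numerals have order $k-1$. Pairs $p=(i,j)$ of its numerals represent the cells of the grid. They form a counter of length $N^2$, in which the successor of $(i,j)$ is $(i,j^+)$ if $\mathrm{More}\,j$ holds and $(i^+,\mathrm{zero})$ if $\mathrm{Last}\,j$ holds.

Let $e(p)$ be the number of cells after $p$. An integer $a$ with $0\le a<m^{N^2}$ represents the placement that puts on $p$ the tile $\lfloor a/m^{e(p)}\rfloor\bmod m$.

*Searching for a tiling.* Take the following clauses, for all tiles $t$, together with the limit clauses:
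$$
\begin{aligned}
V\,x\,p&\leftarrow(\mathrm{Last}\,p\wedge\mathrm{Cur}\,x)\vee(\mathrm{More}\,p\wedge V\,(mx)\,p^+)\\
D_t\,x\,q\,p&\leftarrow\mathrm{Last}\,q\wedge x=my+t\wedge V\,x\,p\\
D_t\,x\,q\,p&\leftarrow\mathrm{More}\,q\wedge x=my+b\wedge0\le b<m\wedge D_t\,y\,q^+\,p\\
\mathrm{Bad}\,x\,p&\leftarrow\mathrm{More}\,p\wedge\mathrm{Bad}\,x\,p^+\\
\mathrm{Bad}\,x\,p&\leftarrow\mathrm{Last}\,p\wedge D_t\,x\,p\,p\qquad(t\ne t_0)\\
\mathrm{Cur}\,x&\leftarrow x\le0\vee(x=y+1\wedge\mathrm{Cur}\,y\wedge\mathrm{Bad}\,y\;\mathrm{zero})\\
\bot&\leftarrow V\,m\;\mathrm{zero}.
\end{aligned}
$$
For each horizontally incompatible pair $(t,t')$, add
$$\mathrm{Bad}\,x\,(i,j)\leftarrow\mathrm{More}\,j\wedge D_t\,x\,(i,j)\,(i,j)\wedge D_{t'}\,x\,(i,j^+)\,(i,j^+).$$
Add the corresponding clauses, with $i^+$, for vertically incompatible pairs. The integer argument of every active symbol comes first. So the problem is initial and has order at most $k$, and it can be built in polynomial time.

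Suppose that $\mathrm{Cur}$ holds of exactly the integers up to $a\ge0$, and derive the other predicates from it. By induction on $e(p)$ and $e(q)$ respectively:

- $V\,x\,p$ holds exactly when $x\,m^{e(p)}\le a$;
- $D_t\,x\,q\,p$ holds exactly when some $z\equiv t\pmod m$ satisfies $\lfloor x/m^{e(q)}\rfloor\le z\le\lfloor a/m^{e(p)}\rfloor$.

Thus the goal clause is unrealised exactly when $a<m^{N^2}$. In that case, $D_t\,a\,p\,p$ holds exactly when $a$ puts $t$ on $p$. Hence $\mathrm{Bad}\,a\;\mathrm{zero}$ fails exactly when $a$ is a valid tiling. This is also exactly when the clauses for $\mathrm{Cur}$ derive nothing above $a$.

If a valid tiling $a$ exists, induction on derivations therefore bounds $\mathrm{Cur}$ by $a$, and the goal clause is not realised. Conversely, if the goal clause is not realised, then $\mathrm{Cur}$ has a maximum $a$ with $0\le a<m^{N^2}$, and this $a$ is a valid tiling. By Lem. II.1, the problem is satisfiable exactly when a tiling exists. ∎
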